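\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title{Large monotone submatrices: the exponent in the\\
two-dimensional Erd\H os--Szekeres theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix with distinct real entries is monotone if its rows are all increasing or all
decreasing, and its columns are all increasing or all decreasing. Let $M(n)$ be the least
$N$ such that every $N\times N$ matrix with distinct real entries has a monotone
$n\times n$ submatrix. The problem of estimating $M(n)$ goes back to Fishburn and Graham.
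Random matrices give $M(n)\ge 2^{\Omega(n\log n)}$, while the best published upper bound
is $2^{n^{4+o(1)}}$. We prove $M(n)\le 2^{O(n\log^2 n)}$. This determines the exponent:
$M(n)=2^{n^{1+o(1)}}$.
\end{abstract}

\section{Introduction, results}

Erd\H os and Szekeres~\cite{ES} proved that every sequence of $(n-1)^2+1$ distinct real
numbers has a monotone subsequence of length $n$. Fishburn and Graham~\cite{FG} raised the
corresponding question for matrices. All our matrices have distinct real entries. A matrix
is \emph{monotone} if its rows are all increasing or all decreasing, and its columns are all
increasing or all decreasing. How large must a square matrix be to force a monotone
$n\times n$ submatrix?

Write $M(n)$ for the least $N$ such that every $N\times N$ matrix has such a submatrix.
Fishburn and Graham bounded $M(n)$ from above by a tower of height five, and their random
construction gives $M(n)\ge n^{(1/2-o(1))n}$. Buci\'c, Sudakov, and Tran~\cite{BST} obtained
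$M(n)\le 2^{2^{(2+o(1))n}}$; see also Lichev~\cite{L}. \c{C}i\c{c}eksiz, Jin, R\"aty, and
Tomon~\cite{CJRT} removed one exponential by proving
\begin{equation}\label{eq:CJRT}
 M(n)\le 2^{n^{4+o(1)}}.
\end{equation}
So $\log M(n)$ grows polynomially, and the exponent remained undetermined between $1$ and
$4$. We show that the random construction gives the right exponent. Logarithms are to
base~$2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every integer $n$, $n\ge 2$,
\begin{equation}\label{eq:main}
 \sqrt{n!}< M(n)\le 2^{Cn\log^2 n}.
\end{equation}
In particular, $M(n)=2^{n^{1+o(1)}}$.
\end{theorem}

The upper bound is the new part. The lower bound is the standard random estimate, included
for completeness. The logarithms of the two sides of (\ref{eq:main}) still differ by a
factor of order $\log n$.

A matrix is \emph{lex-monotone} if its entries increase when read row by row, possibly after
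transposing it and reversing the order of its rows or columns. Let $L(n)$ be the analogue of
$M(n)$ for this stronger property. Fishburn and Graham~\cite[Lemma~1]{FG} showed that every
monotone square matrix of order $2n^2-5n+4$ has a lex-monotone $n\times n$ submatrix. With
(\ref{eq:CJRT}) this gives $L(n)\le 2^{n^{8+o(1)}}$, and with Theorem~\ref{thm:main} it gives
the following.

\begin{corollary}
$L(n)\le 2^{O(n^2\log^2 n)}$.
\end{corollary}

Parts of our proof resemble the work of Bar\'at, F\"uredi, Kantor, Kim, and
Patk\'os~\cite{BFKKP} on Moser's problem. They bound a subset of a product of two chains by
deleting a few extreme points from each line, since the surviving points would produce a
forbidden configuration. They also use the first moment method together with the fact that
a few members of a configuration determine the rest. In Section~\ref{sec:del} we use
a similar deletion in a product of many chains. In Section~\ref{sec:round} we round the
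entries of the matrix, at a precision where the rows are already hard to predict but the
columns still have many approximate copies. In Section~\ref{sec:few} we deduce that, if
there is no monotone $n\times n$ submatrix, then in a suitable set of columns half of the
columns nearly determine the others, so the rounded rows have few different restrictions to
this set. In Section~\ref{sec:first} a first moment computation shows that they must have
many.

\section{Two deletion lemmas}\label{sec:del}

The proof of the first lemma resembles the deletion argument of \cite[Lemma~4.1]{BFKKP}. A \emph{line in
direction $i$} in $\Z^k$ is obtained by fixing all coordinates except the $i$th.

\begin{lemma}\label{lem:chain}
Let $k,q\ge 1$ and let $\Sigma\subset \Z^k$ be finite and nonempty. Suppose that in each
direction fewer than $|\Sigma|/(kq)$ lines meet $\Sigma$. Then $\Sigma$ contains a sequence
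of $q$ points which is strictly increasing in every coordinate.
\end{lemma}

\begin{proof}
Take the directions modulo $k$. Put $\Sigma_0=\Sigma$, and obtain $\Sigma_j$ from
$\Sigma_{j-1}$ by deleting the highest point of $\Sigma_{j-1}$ from each line in direction
$j$ that meets it. Each step removes fewer than $|\Sigma|/(kq)$ points, so
$\Sigma_{kq}\ne\emptyset$.

From any point of $\Sigma_j$ we can reach a point of $\Sigma_{j-1}$ by strictly increasing
coordinate $j$ and keeping the others. Start in $\Sigma_{kq}$ and make $kq$ such moves. Any
$k$ consecutive moves increase every coordinate, so every $k$th point visited gives the
required sequence.
\end{proof}

The second lemma finds increasing subsequences by a random choice which does not depend on
the sequence. The \emph{harmonic walk} on $[p]=\{1,\dots,p\}$ is the random sequence
$b_1<b_2<\cdots$ in which $b_1$ is uniform on $[p]$ and, independently for each $i$,
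\[
 \Pr(b_{i+1}-b_i=j)=\frac{1}{jH_p}\quad (1\le j\le p),
 \qquad\text{where } H_p=\sum_{j=1}^p\frac1j .
\]
The walk may leave $[p]$. Sampling pairs at all distance scales is a familiar device in
monotonicity testing, see Erg\"un, Kannan, Kumar, Rubinfeld, and Viswanathan~\cite{EKKRV}
and Newman, Rabinovich, Rajendraprasad, and Sohler~\cite{NRRS}.

\begin{lemma}\label{lem:walk}
Let $0<\eta<1$, $Z\subseteq[p]$, and let $h:Z\to\mathbb{R}$ be injective. Suppose that every
subset of $Z$ on which $h$ is decreasing has fewer than $\eta p$ elements. Then for every
$g\ge1$,
\[
 \Pr\bigl(b_1,\dots,b_g\in Z\text{ and } h(b_1)<\dots<h(b_g)\bigr)
 \ge \Bigl(\frac{|Z|}{p}-6g\eta\Bigr)\Bigl(\frac{\eta^2}{H_p}\Bigr)^{g-1}.
\]
\end{lemma}

\begin{proof}
An \emph{ascent} is a pair $(u,v)$ of elements of $Z$ with $u<v$ and $h(u)<h(v)$. Its
\emph{weight} is $1/(v-u)$. Put $Z_1=Z$, and let $Z_{i+1}$ consist of those $u\in Z_i$ for
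which the ascents $(u,v)$ with $v\in Z_i$ have total weight at least $\eta^2$. We claim that
every layer $A=Z_i\setminus Z_{i+1}$ has at most $6\eta p$ elements.

The ascents inside $A$ have total weight at most $\eta^2p$. Call $u\in A$ \emph{busy} if the
ascents inside $A$ that contain $u$ have total weight at least $\eta/2$. There are at most
$4\eta p$ busy points. Call $u\in A$ \emph{sparse} if $|A\cap[u,v)|<\eta(v-u)$ for some
$v\in A$, $v>u$. Going from left to right, we can cover the sparse points by pairwise
disjoint intervals $[u,v)$ of this kind. Hence there are at most $\eta p$ sparse points.

Let $(u,v)$ be an ascent inside $A$ such that $u$ is not sparse. Then
$|A\cap(u,v]|=|A\cap[u,v)|\ge\eta(v-u)$. For every $w\in A\cap(u,v]$, at least one of
$(u,w)$ and $(w,v)$ is an ascent, and its weight is at least $1/(v-u)$. These ascents are
distinct and have total weight at least $\eta$, so $u$ or $v$ is busy. Thus $h$ is
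decreasing on the points of $A$ which are neither busy nor sparse. There are fewer than
$\eta p$ such points, and the claim follows.

We conclude that $|Z_g|\ge |Z|-6g\eta p$. From any point of $Z_{i+1}$ the walk moves along
an ascent into $Z_i$ with probability at least $\eta^2/H_p$. Multiplying the probabilities
for $b_1\in Z_g$, $b_2\in Z_{g-1},\dots,b_g\in Z_1$ gives the bound.
\end{proof}

\section{Rounding the entries}\label{sec:round}

From now on $n$ is sufficiently large. Put
\begin{equation}\label{eq:par}
 m=100n\lceil\log n\rceil,\qquad \eps=n^{-100},\qquad S=\eps^{-m}=n^{100m}.
\end{equation}
Let $N$ and $K$ be the powers of two with
\[
 S^3\le N<2S^3,\qquad n^7\le K<2n^7 .
\]
Then $\log N=O(n\log^2n)$, and we may assume that $m\le n^2$ and $8\log N\le n^2$.

Until the end of the proof of the upper bound, \emph{$f$ is an $N\times N$ matrix with no
monotone $n\times n$ submatrix}. We write $f(x,y)$ for the entry in row $x$ and column $y$,
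and call $(x,y)$ a \emph{cell}. We may assume that the entries are $0,1,\dots,N^2-1$.

A \emph{rounding} is a function $V:[N]^2\to\Z$ such that $V(c)<V(c')$ implies $f(c)<f(c')$
for all cells $c,c'$. We call $V(c)$ the \emph{level} of $c$. A \emph{row patch} is a pair
$(X,t)$, where $X$ is a set of at least $N/S$ rows and $t:[N]\to\Z$. It \emph{fits} the cell
$(x,y)$ if $x\in X$ and $V(x,y)=t(y)$. Similarly, a \emph{column patch} $(Y,t)$ has a set
$Y$ of at least $N/S$ columns, and it fits $(x,y)$ if $y\in Y$ and $V(x,y)=t(x)$.

\begin{lemma}\label{lem:round}
After transposing $f$ if necessary, there are a rounding $V$ and a set $U$ of at least
$N^2/n^2$ cells with the following properties.
\begin{itemize}
\item[\rm(a)] Every row patch $(X,t)$ fits at most $\eps|X|N$ cells of $U$.
\item[\rm(b)] There are column patches $(Y_i,t_i)$ with $\sum_i|Y_i|\le 2N/\eps$ such that
 every cell of $U$ is fitted by one of them.
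\end{itemize}
\end{lemma}

\begin{proof}
For $0\le j\le J:=2\log N$ consider the rounding $V_j=\lfloor 2^jf/N^2\rfloor$. Fix $j$ and
start with the set of all cells. As long as some row patch $(X,t)$ fits more than
$\eps|X|N$ of the remaining cells with respect to $V_j$, delete these cells. Let $A_j$ be
the set that is left. The patches used satisfy $\sum|X|\le N/\eps$. Define $A'_j$ in the
same way using column patches, again starting with all cells. Put $W_j=A_j\cup A'_j$.

As $V_0$ is identically zero, the patch $([N],0)$ fits every cell, so $|W_0|\le2\eps N^2$.
As $V_J=f$ is injective, a row patch fits at most $N\le\eps|X|N$ cells with respect to
$V_J$, so $W_J=[N]^2$. Hence $|W_j\setminus W_{j-1}|\ge N^2/(2J)$ for some $j\ge1$. After
transposing if necessary, the set $U=A_j\setminus W_{j-1}$ has at least
$N^2/(4J)\ge N^2/n^2$ cells. Put $V=V_j$.

Property (a) holds because $U\subseteq A_j$. Since $U$ is disjoint from $A'_{j-1}$, each of
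its cells is fitted, with respect to $V_{j-1}$, by a column patch $(Y,t)$ used in the
construction of $A'_{j-1}$. We have $V_j-2V_{j-1}\in\{0,1\}$ everywhere. Replacing each such
patch by $(Y,2t)$ and $(Y,2t+1)$ gives (b).
\end{proof}

Fix $V$ and $U$ as in Lemma~\ref{lem:round}. The next lemma uses the pigeonhole argument
from the proof of the two-dimensional bound in~\cite{BST}.

\begin{lemma}\label{lem:long}
Let $P$ be a set of at least $S$ columns. Then fewer than $\eps^2N$ rows are monotone on
some subset of $P$ of size at least $\eps^3|P|$.
\end{lemma}

\begin{proof}
Suppose not, and put $r=2n^2\eps^{-3}$. Since $2r\le\eps^2N$, we can choose $r$ such rows
whose monotone subsequences have the same direction. Mark the cells of these subsequences.
There are at least $2n^2|P|$ marks and at most $r$ in any column, so at least $|P|/r$
columns have $n^2$ marks or more. By the Erd\H os--Szekeres theorem, each of these columns
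is monotone on $n$ of its marked cells. There are at most $2r^n$ possibilities for the $n$
rows and the direction. So at least $S/(2r^{n+1})\ge n$ columns share the same one, and we
have found a monotone $n\times n$ submatrix, a contradiction.
\end{proof}

Divide the columns into $K$ intervals of length $N/K$, called \emph{stripes}. A set $B$ of
columns \emph{imitates} the column $y$ in row $x$ if $B$ is contained in the stripe of $y$
and $V(x,b)=V(x,y)$ for every $b\in B$. In the following lemma it is essential that the
distribution of $B(y,g)$ does not depend on the row.

\begin{lemma}\label{lem:copy}
There is a set $U'\subseteq U$ of at least $N^2/(2n^2)$ cells, and for each column $y$ and
each integer $g$, $1\le g\le 2n$, there is a random set $B(y,g)$ of columns, such that the
following holds for every $(x,y)\in U'$. With probability at least $\eps^{7g}$, the set
$B(y,g)$ has $g$ elements, it imitates $y$ in row $x$, and row $x$ is increasing on it. The
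same is true with ``decreasing'' in place of ``increasing''.
\end{lemma}

\begin{proof}
Cut each patch $(Y_i,t_i)$ of Lemma~\ref{lem:round}(b) along the stripes. We obtain an
indexed family of \emph{parts} $(P,t)$, where $P$ is the intersection of $Y_i$ with a stripe
and $t=t_i$. Here $\sum|P|\le 2N/\eps$. There are at most $2S/\eps$ patches, and so at most
$2KS/\eps$ parts. Assign each $(x,y)\in U$ to one part $(P,t)$ with $y\in P$ and
$V(x,y)=t(x)$. Delete this cell if at least one of the following holds:
\begin{itemize}
\item[(i)] $y$ belongs to more than $\eps^{-2}$ parts,
\item[(ii)] $|P|<S$,
\item[(iii)] the set $Z=\{b\in P: V(x,b)=t(x)\}$ has fewer than $\eps^2|P|$ elements,
\item[(iv)] $|P|\ge S$ and row $x$ is monotone on a subset of $P$ of size at least
 $\eps^3|P|$.
\end{itemize}
Rule (i) concerns at most $2\eps N$ columns, and rule (ii) at most $2KS^2/\eps\le\eps N$
columns. Rule (iii) deletes at most $\eps^2|P|N$ of the cells assigned to a given part, and
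by Lemma~\ref{lem:long} the same is true for rule (iv). Altogether we delete at most
$7\eps N^2\le N^2/(2n^2)$ cells. Let $U'$ be the rest.

To define $B(y,g)$, choose uniformly one of the parts containing $y$. Identify its columns
with $[p]$, preserving their order, and take the first $g$ points of the harmonic walk. If
there is no such part, or if one of these points is outside $[p]$, put $B(y,g)=\emptyset$.

Let $(x,y)\in U'$. By (i), we choose the part assigned to $(x,y)$ with probability at least
$\eps^2$. Every subset of the set $Z$ in (iii) imitates $y$ in row $x$. By (ii) and (iv),
Lemma~\ref{lem:walk} applies to $Z$ with $\eta=\eps^3$, both for $h=f(x,\cdot)$ and for
$h=-f(x,\cdot)$. Using (iii) and $H_p\le 1+\ln N\le1/\eps$, each of the two required
probabilities is at least
\[
 \eps^2\,(\eps^2-12n\eps^3)\,\eps^{7(g-1)}\ge\eps^{7g}. \qedhere
\]
\end{proof}

\section{Few columns determine the rest}\label{sec:few}

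Let $R$ be a nonempty set of rows and let $T$ be a set of columns lying in distinct stripes.
We say that $(R,T)$ is a \emph{staircase} if $R\times T\subseteq U'$, and the sequences
$(V(x,y))_{y\in T}$, $x\in R$, are all strictly increasing or all strictly decreasing. For
$I\subseteq T$ the vector $(V(x,y))_{y\in I}$ is the \emph{trace} of row $x$ on $I$.

\begin{lemma}\label{lem:few}
If $(R,T)$ is a staircase and $|T|\le m$, then the rows of $R$ have at most $n^{40m}$
different traces on $T$.
\end{lemma}

\begin{proof}
For $I\subseteq T$ let $\pi(I)$ be the number of different traces of the rows of $R$ on $I$.
In particular, $\pi(\emptyset)=1$. We show that every $I\subseteq T$ with $|I|=k\ge1$ has a
subset $I'$ with $|I'|\le k/2$ and
\begin{equation}\label{eq:half}
 \pi(I)\le
 \begin{cases}
  n^{5k}\,\pi(I') &\text{if } k>2n,\\
  n^{5k+2800n}\,\pi(I') &\text{if } k\le 2n.
 \end{cases}
\end{equation}
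We treat an increasing staircase. The decreasing case is the same, using the last sentence
of Lemma~\ref{lem:copy}.

Select $\pi(I)$ rows of $R$ having different traces on $I$, and put $g=\lceil 2n/k\rceil$.
If $k>2n$, then $g=1$ and we let $B_y=\{y\}$ for $y\in I$. If $k\le 2n$, let the sets $B_y$,
$y\in I$, be independent samples of $B(y,g)$. Call a selected row $x$ \emph{good} if, for
every $y\in I$, the set $B_y$ has $g$ elements, it imitates $y$ in row $x$, and row $x$ is
increasing on it.

If $k>2n$, all selected rows are good. If $k\le 2n$, then $gk\le4n$, so each of them is good
with probability at least $\eps^{7gk}\ge n^{-2800n}$. In this case we fix the sets $B_y$ so
that at least $n^{-2800n}\pi(I)$ rows are good. Note that a good row is increasing on the
whole of $\bigcup_{y\in I}B_y$, because the sets $B_y$ lie in distinct stripes and their
levels strictly increase from left to right.

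For $I'\subseteq I$ let $\Sigma(I')$ be the set of traces of the good rows on $I'$. Choose
$I'$ to maximize $|\Sigma(I')|\,n^{-5|I'|}$. Then
\[
 |\Sigma(I)|\le n^{5k}|\Sigma(I')|\le n^{5k}\pi(I'),
\]
which gives (\ref{eq:half}). It remains to check that $|I'|\le k/2$.

Suppose that $|I'|>k/2$. By maximality, $|\Sigma(I'\setminus\{y\})|\le n^{-5}|\Sigma(I')|$
for every $y\in I'$. The left-hand side is the number of lines in direction $y$ that meet
$\Sigma(I')$. As $|I'|\le m\le n^2$, Lemma~\ref{lem:chain} applies with $q=n^2$. It gives
good rows $x_1,\dots,x_{n^2}$ with
\[
 V(x_1,y)<V(x_2,y)<\dots<V(x_{n^2},y)\qquad\text{for all } y\in I'.
\]
Since $B_y$ imitates $y$ in these rows, we get $f(x_1,b)<\dots<f(x_{n^2},b)$ for every $b$
in $B:=\bigcup_{y\in I'}B_y$. The sequence of row indices $x_1,\dots,x_{n^2}$ has a monotone
subsequence of length $n$. These $n$ rows and the columns of $B$ form a monotone submatrix.
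But $|B|=g|I'|>gk/2\ge n$, a contradiction.

Now apply (\ref{eq:half}) repeatedly, starting with $T$ and ending with the empty set. The
sizes of the sets that occur add up to at most $2m$, and at most $\log n+2$ of these sizes
are between $1$ and $2n$. By (\ref{eq:par}), for large $n$ we obtain
\[
 \pi(T)\le n^{10m+2800n(\log n+2)}\le n^{40m}. \qedhere
\]
\end{proof}

\section{Many traces by the first moment method}\label{sec:first}

Put $\beta=n^{-17}$ and $z=\lceil\beta N\rceil$. First we provide a large supply of
staircases. The second half of the next proof is a crude form of the positive fraction
Erd\H os--Szekeres theorem; see Suk and Zeng~\cite{SZ} for sharp results of this type.

\begin{lemma}\label{lem:blocks}
There is a set $R_0$ of at least $N/(16n^2)$ rows, and for each $x\in R_0$ there are sets
$Z_1(x),\dots,Z_m(x)$ of exactly $z$ columns each, such that for every choice of
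$y_a\in Z_a(x)$, $1\le a\le m$,
\begin{itemize}
\item the cells $(x,y_a)$ belong to $U'$,
\item $y_1<\dots<y_m$, and these columns lie in distinct stripes,
\item the sequence $V(x,y_1),\dots,V(x,y_m)$ is strictly monotone, in a direction which
 depends neither on $x$ nor on the choice of the $y_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a row $x$ \emph{heavy} if it contains at least $\beta N$ cells of $U'$ with the same
level, and fix such a level $t(x)$. Suppose that there are at least $N/(4n^2)$ heavy rows.
For any $v$, the set $X$ of heavy rows with $t(x)=v$ has fewer than $N/S$ elements.
Otherwise $X$ and the constant function $v$ would form a row patch fitting at least
$\beta|X|N>\eps|X|N$ cells of $U$. So we can choose at least $S/(4n^2)$ heavy rows with
different values of $t$. By averaging, there is a column $y$ such that at least
$\beta S/(4n^2)>n^{40m}$ of them satisfy $(x,y)\in U'$ and $V(x,y)=t(x)$. This contradicts
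Lemma~\ref{lem:few} with $T=\{y\}$.

Thus more than $N^2/(4n^2)$ cells of $U'$ are in rows which are not heavy. At least
$N/(8n^2)$ of these rows contain at least $N/(8n^2)$ cells of $U'$. Fix such a row $x$, and
for the rest of the proof consider only its cells in $U'$.

Each level is taken by fewer than $\beta N\le N/K$ cells. Hence we can greedily split the
levels into at most $K+1$ intervals, called \emph{ranges}, each taken by at most $2N/K$
cells. A \emph{box} is the set of cells with a given stripe and a given range. It is
\emph{rich} if it has at least $\beta N$ cells. Take a maximal family of rich boxes with
pairwise distinct stripes and pairwise distinct ranges. Every rich box shares its stripe or
its range with a member of this family. If the family had fewer than $m^2$ members, then the
total number of cells would be at most
\[
 m^2\cdot\frac{3N}{K}+K(K+1)\beta N\le\frac{8N}{n^3}<\frac{N}{8n^2},
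\]
which is not the case. By the Erd\H os--Szekeres theorem, the family therefore contains $m$
boxes whose ranges are monotone when the boxes are listed from left to right. Let $Z_a(x)$
consist of the columns of $z$ cells of the $a$th box. Finally, let $R_0$ be the set of rows
with the more frequent direction.
\end{proof}

\begin{proof}[Proof of the upper bound in {\rm\bf Theorem~\ref{thm:main}}.]
For $0\le a\le m$ and columns $y_1,\dots,y_a$ put
\[
 R(y_1,\dots,y_a)=\{x\in R_0: y_i\in Z_i(x)\text{ for all } i\le a\}.
\]
Choose a row $x$ uniformly from $R_0$, and then choose $y_a$ uniformly from $Z_a(x)$,
independently for $a=1,\dots,m$. Let $X_a$ be the set of rows in $R(y_1,\dots,y_a)$ that
have the same trace as $x$ on $\{y_1,\dots,y_a\}$. Thus
$R_0=X_0\supseteq X_1\supseteq\dots\supseteq X_m\ni x$. We estimate the expectations of
$|X_m|$ and $1/|X_m|$.

Let $a<m$, and condition on $y_1,\dots,y_a$ and on the trace of $x$ on these columns. This
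determines $X_a$. Since all the sets $Z_i(\cdot)$ have the same size, $x$ is now uniform on
$X_a$. For a column $y$ and a level $v$, let $d(y,v)$ be the number of rows $x'\in X_a$ with
$y\in Z_{a+1}(x')$ and $V(x',y)=v$. With probability $d(y,v)/(z|X_a|)$ we have $y_{a+1}=y$
and $V(x,y)=v$, and then $|X_{a+1}|=d(y,v)$. As $\sum_v d(y,v)\le|X_a|$, the conditional
expectation of $|X_{a+1}|$ is
\[
 \frac{1}{z|X_a|}\sum_{y,v}d(y,v)^2\le\frac1z\sum_y\max_v d(y,v).
\]
Let $t(y)$ be a level attaining the maximum. If $|X_a|\ge N/S$, then $(X_a,t)$ is a row
patch which fits at least $\sum_y d(y,t(y))$ cells of $U$. By Lemma~\ref{lem:round}(a), the
conditional expectation is then at most $(\eps/\beta)|X_a|$. If $|X_a|<N/S$, then also
$|X_{a+1}|<N/S$. Therefore $\E|X_{a+1}|\le(\eps/\beta)\,\E|X_a|+N/S$, and since
$1/S=\eps^m$,
\begin{equation}\label{eq:exp}
 \E|X_m|\le(\eps/\beta)^mN+2N/S\le3(\eps/\beta)^mN.
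\end{equation}

Each possible outcome $(x,y_1,\dots,y_m)$ has probability $1/(|R_0|z^m)$. For fixed
$y_1,\dots,y_m$, the sum of $1/|X_m|$ over $x\in R(y_1,\dots,y_m)$ equals the number of
different traces of these rows on $\{y_1,\dots,y_m\}$. If $R(y_1,\dots,y_m)$ is not empty,
then it forms a staircase with these columns by Lemma~\ref{lem:blocks}. So
Lemma~\ref{lem:few} gives
\begin{equation}\label{eq:inv}
 \E\frac1{|X_m|}\le\frac{N^m\,n^{40m}}{|R_0|\,z^m}\le\frac{16n^2}{N}\,\beta^{-m}n^{40m}.
\end{equation}
By Jensen's inequality, (\ref{eq:exp}), and (\ref{eq:inv}),
\[
 1\le\E|X_m|\cdot\E\frac{1}{|X_m|}\le48n^2\bigl(\eps\beta^{-2}n^{40}\bigr)^m
 =48n^{2-26m}<1.
\]
This contradiction shows that the matrix $f$ does not exist. Hence
$M(n)\le N<2n^{300m}=2^{O(n\log^2n)}$ for large $n$. As $M(n)$ is nondecreasing, the
remaining values of $n$ are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of the lower bound in {\rm\bf Theorem~\ref{thm:main}}.]
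Now put $N=\lfloor\sqrt{n!}\rfloor$, and order the cells of an $N\times N$ matrix uniformly
at random. The expected number of $n\times n$ submatrices whose rows are all increasing or
all decreasing is
\[
 \binom{N}{n}^2\frac{2}{(n!)^n}\le\frac{2N^{2n}}{(n!)^{n+2}}\le\frac{2}{(n!)^2}<1 .
\]
Hence $M(n)\ge N+1>\sqrt{n!}$.
\end{proof}

\section{Problems, concluding remarks}

Each use of (\ref{eq:half}) with $k\le2n$ costs a factor $n^{O(n)}$, and there can be about
$\log n$ such steps. This is the only reason why $m$ has order $n\log n$ rather than $n$,
and so it accounts for the whole gap in (\ref{eq:main}).

\begin{conjecture}
$M(n)=n^{\Theta(n)}$.
\end{conjecture}

Fishburn and Graham also considered $d$-dimensional arrays. Let $M_d(n)$ be the least $N$
such that every injective array on $[N]^d$ has an $n\times\dots\times n$ subarray in which,
for each of the $d$ directions, the lines are all increasing or all decreasing. Random
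arrays give $\log M_d(n)=\Omega(n^{d-1}\log n)$, and Gir\~ao, Kronenberg, and
Scott~\cite{GKS} proved a doubly exponential upper bound for every fixed $d$.
Theorem~\ref{thm:main} answers the following question for $d=2$.

\begin{prob}
Is $M_d(n)=2^{n^{d-1+o(1)}}$ for every fixed $d\ge2$?
\end{prob}

Our proof does not cover $d\ge3$. There one would need a version of Lemma~\ref{lem:copy}
which copies the slices of an array in several directions at the same time.

Finally, the submatrix found in Lemma~\ref{lem:few} need not be lex-monotone.

\begin{prob}
Determine $\lim_{n\to\infty}\log\log L(n)/\log n$.
\end{prob}

By our results, the lower and upper limits are between $1$ and $2$.

\end{document}
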